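\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\sgn{\mathop{\rm sgn}}
\def\Tsplit{T^{\text{split}}}
\def\Tren{T^{\text{ren}}}
\def\Vmax{V_{\text{max}}}
\def\cD{\mathcal{D}}

\begin{document}

\title{Quantum inequality with a background potential: all orders in the
potential and the optimal leading coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum inequality limits how negative the energy density of a quantum field
can be when it is averaged in time with a weight $g(t)^2$. For a scalar field
with a background potential in four-dimensional Minkowski space, Kontou and Olum
found an explicit limit to first order in the potential. We derive one that
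holds to all orders, for every Hadamard state, every smooth $g\ge0$ of compact
support, and every smooth potential that is nonnegative on the observer's
worldline. The sign condition on the potential cannot be dropped. The leading
term of the bound is $(11/270\pi^2)\int g''^2dt$. This is smaller by the factor
$88/135$ than the Fewster--Eveson term that leads the earlier bounds, so the
result is stronger even when there is no potential. We construct states showing
that this coefficient is the best possible. The corrections are bounded
explicitly by the maximum values of the potential and its derivatives, with
third derivatives entering only through a logarithm. We also give a version for
arbitrarily long sampling times.
\end{abstract}

\maketitle

\section{Introduction}

Every spacetime solves Einstein's equations for some stress-energy tensor. To
exclude wormholes, time machines and similar geometries, one must therefore know
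which stress-energy tensors matter can supply. Quantum fields violate the
pointwise energy conditions, but they obey quantum inequalities, first proposed
by Ford \cite{Ford78}, which restrict how much negative energy can be present
and for how long \cite{FR95,FR96}.

The standard example is due to Fewster and Eveson \cite{FE}. For a massless
scalar field in four-dimensional Minkowski space, the energy density $\rho(t)$
seen by an inertial observer obeys
\be\label{FE}
\int_{-\infty}^\infty dt\,g(t)^2\rho(t)\ge
-\frac{1}{16\pi^2}\int_{-\infty}^\infty dt\,g''(t)^2
\ee
for any smooth, real $g$ of compact support. In two dimensions, Flanagan
\cite{Flanagan} found the optimal bound by using a null coordinate adapted to
the sampling function, and it is $2/3$ of the corresponding Fewster--Eveson
bound. His argument rests on two-dimensional conformal invariance. In four
dimensions, calculations of moments indicate that Eq.~(\ref{FE}) is not
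saturated for Lorentzian sampling \cite{FFR}. However, we know of no general
inequality with a smaller coefficient, and Eq.~(\ref{FE}) remains the form in
current use \cite{FLF}.

Fewster \cite{Fewster00} extended Eq.~(\ref{FE}) to curved spacetime as a bound
relative to a reference state, and Fewster and Smith \cite{FS} removed the
reference state. Their bound is a Fourier integral involving the Hadamard series
and the exact commutator, and its size is not evident. Kontou and Olum evaluated
it to first order for a background potential \cite{KO1}, and then for a
spacetime with small curvature \cite{KO2}. They found Eq.~(\ref{FE}) with
corrections linear in the maximum values of the background and its derivatives
through third order. The higher orders were not estimated, so these results do
not by themselves give a bound for any particular nonzero background.

Here we return to the background potential. We include all orders, and we
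replace the leading coefficient by the best possible one. The field equation is
\be
P\phi\equiv(\Box+V(x))\phi=0\,,
\ee
with $V$ smooth and real, and the classical energy density is
\be\label{classical}
T_{00}=\frac12\left[(\partial_t\phi)^2+(\nabla\phi)^2+V\phi^2\right]\,.
\ee
The observer follows the $t$ axis. We assume that $V\ge0$ on this line, but
allow either sign elsewhere. The sampling function $g$ is smooth, nonnegative,
and supported in an interval of length $T$. When $V=0$ our inequality reads
\be\label{flat}
\int_{-\infty}^\infty dt\,g(t)^2\rho(t)\ge
-\frac{11}{270\pi^2}\int_{-\infty}^\infty dt\,g''(t)^2\,,
\ee
and it is false with any smaller coefficient. For a general potential the
inequality is given by Eqs.~(\ref{QI}--\ref{I}). From it we obtain
Eq.~(\ref{final}), which involves the potential only through positive constants
such that
\be\label{Vmax}
|V|\le\Vmax\,,\quad |\partial_{e_1}V|\le\Vmax'\,,\quad
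|\partial_{e_1}\partial_{e_2}V|\le\Vmax''\,,\quad
|\partial_{e_1}\partial_{e_2}\partial_{e_3}V|\le\Vmax'''
\ee
in the tube $|\bx|\le T/2$. Here the $e_k$ are arbitrary spacetime vectors of
unit Euclidean length in the observer's frame. None of these constants needs to
be small.

The proof uses the positivity argument of Refs.~\cite{FE,Fewster00,FS}. As
Fewster and Smith noted, the outcome of that argument depends on the coordinate
used to define frequencies. Following Flanagan, we adapt the coordinate to $g$.
We need it only on the worldline, so conformal invariance plays no role.

We define the energy density in Sec.~\ref{sec:ren} and give the positivity
argument in Sec.~\ref{sec:general}. In Sec.~\ref{sec:W} we find the singular
part of the point-split energy density to all orders, and in Sec.~\ref{sec:time}
we choose the time coordinate. Section~\ref{sec:QI} contains the resulting
inequalities, Sec.~\ref{sec:sharp} shows that the leading coefficient is
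optimal, and Sec.~\ref{sec:conclusion} concludes.

The signature is $(+,-,-,-)$. The letters $a,b,c$ are spacetime indices, $i$ is
a spatial index, and $\|f\|^2=\int dt\,f(t)^2$. Integrals without limits run
over the whole range of the variable. For two points $x$ and $x'$ we write
$\bar x=(x+x')/2$, $\bar t=(t+t')/2$ and $\tau=t-t'$, and we abbreviate
$\tau-i0$ by $\tau_-$ and $V(t,\mathbf{0})$ by $V(t)$.

\section{Renormalized energy density}
\label{sec:ren}

\subsection{Definition}

Let $W(x,x')=\langle\phi(x)\phi(x')\rangle$. It obeys the field equation in each
argument, and
\be\label{CCR}
W(x,x')-W(x',x)=i\left[G_R(x',x)-G_R(x,x')\right]\,,
\ee
where $G_R$ is the retarded solution of $PG_R=\delta^{(4)}$. Let
$\sigma=-\eta_{ab}(x-x')^a(x-x')^b$, let $\sigma_+$ be the same with $\tau_-$ in
place of $\tau$, and fix a length $l$. The truncated Hadamard series is
\be
H_N=\frac{1}{4\pi^2}\left[\frac{1}{\sigma_+}
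+\sum_{j=0}^N v_j\sigma^j\ln\frac{\sigma_+}{l^2}\right]\,.
\ee
We consider only Hadamard states, meaning that $w_N=W-H_N$ is of class $C^N$ for
every $N$ \cite{KW,FS}. The $v_j$ are smooth, real and symmetric
\cite{Moretti}. The first two obey
\be
(x-x')^av_{0,a}+v_0=\frac{V}{4}\,,\qquad 4(x-x')^av_{1,a}+8v_1=Pv_0\,.
\ee
Thus $v_0$ is the mean of $V/4$ on the segment from $x'$ to $x$, and
\be\label{v1}
v_1(x,x)=\frac{\Box V}{96}+\frac{V^2}{32}\,.
\ee
From now on $N$ is large. Since $\Box(\sigma\ln\sigma)=-8\ln\sigma-12$, the
recursion relations give
\be\label{Pw}
P_xw_N=-P_xH_N=\frac{1}{\pi^2}\left[3v_1+(x-x')^av_{1,a}\right]+\cdots\,,
\ee
where the omitted terms and their first derivatives vanish at $x=x'$.

We use Wald's prescription \cite{Wald78}, in the form
\be\label{Tab}
\begin{split}
\langle\Tren_{ab}\rangle={}&\lim_{x'\to x}\left[\partial_a\partial_{b'}
-\tfrac12\eta_{ab}(\partial^c\partial_{c'}-V)\right]w_N
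-\frac{\eta_{ab}}{\pi^2}v_1(x,x)\\
&+C_1(V_{,ab}-\eta_{ab}\Box V)+C_2\eta_{ab}V^2\,.
\end{split}
\ee
The constants $C_1$ and $C_2$ express the usual renormalization freedom. The
divergence of the first term is the coincidence limit of
$\partial_{b'}P_xw_N+\frac12V_{,b}w_N$. By Eq.~(\ref{Pw}) and the symmetry of
$v_1$, the term in $v_1$ cancels the first of these, so that\footnote{The
constant $C$ of Ref.~\cite{KO1} plays the role of our $C_1$. The first arXiv
version of that paper subtracts a different multiple of $\Box V$. Any such change
of local terms shifts both sides of our inequality by the same amount.}
$\partial^a\langle\Tren_{ab}\rangle=\frac12V_{,b}\langle\phi^2\rangle$ with
$\langle\phi^2\rangle=w_N(x,x)+4C_2V$. The energy density on the worldline is
\be\label{rho}
\rho=\lim_{x'\to x}\Tsplit w_N-\frac{v_1(x,x)}{\pi^2}+C_1V_{,ii}+C_2V^2\,,
\ee
where
\be
\Tsplit=\frac12\left[\sum_{a=0}^3\partial_a\partial_{a'}
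+\frac{V(x)+V(x')}{2}\right]\,.
\ee

\subsection{The sign of the potential}

No sign condition on $V$ was stated in Ref.~\cite{KO1}, but one is needed.
Suppose that $V(t_0)<0$. Take a real classical solution $\varphi$ with
$\varphi=1$ and $\partial_t\varphi=0$ near the origin at time $t_0$. By
Eq.~(\ref{classical}), its energy density is negative on the worldline for $t$
in some interval around $t_0$. Now start from a Hadamard state with
$\langle\phi\rangle=0$ and displace the field by $\lambda\varphi$. The new state
is Hadamard, and $\rho$ changes by $\lambda^2$ times the classical energy
density. For any nonzero $g$ supported in the interval, $\int dt\,g^2\rho$ then
tends to $-\infty$ as $\lambda\to\infty$. A similar obstruction is known for
nonminimal coupling \cite{FO}.

Thus a state-independent bound can hold for all $g$ only if $V\ge0$ on the
worldline. We will see that this condition is also sufficient.

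\section{General considerations}
\label{sec:general}

\subsection{Reduction to temporal separation}

As in Ref.~\cite{KO1}, we use $\nabla_{\bar x}=\nabla_x+\nabla_{x'}$ and
$\partial_\tau=(\partial_t-\partial_{t'})/2$ to write
\be\label{D}
\Tsplit=\cD+\frac14(P_x+P_{x'})\,,\qquad
\cD=\frac14\nabla_{\bar x}^2-\partial_\tau^2\,.
\ee
Therefore $\Tsplit W=\cD W$, and Eqs.~(\ref{Pw},\ref{rho}) give
\be\label{rhoD}
\rho=\cD w_N\big|_{\tau=0}+\frac{v_1(x,x)}{2\pi^2}+C_1V_{,ii}+C_2V^2\,.
\ee
The derivatives in $\cD$ preserve the condition $\bx=\bx'$, so we need $W$ only
for points separated in time.

\subsection{Positivity with an arbitrary time coordinate}

Let $K(t,t')$ be a distribution of positive type, that is,
$\int dt\,dt'\,\overline{f(t)}f(t')K(t,t')\ge0$ for every test function $f$.
Suppose that
\be\label{Kform}
K=\frac{k_4}{\tau_-^4}+\frac{k_2(\bar t)}{\tau_-^2}
+k_0(\bar t,\tau)\ln\left(-\frac{\tau_-^2}{l^2}\right)+S(\bar t,\tau)\,,
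\ee
where $k_4$ is a real constant, $k_2$, $k_0$ and $S$ are smooth and real, and
$k_0$ and $S$ are even in $\tau$.

Choose any smooth function $\psi(t)>0$, and define a new time coordinate $u$ by
$du=dt/\psi^2$. Take $f=(g/\psi)e^{i\xi u}$, multiply the positivity condition
by $e^{-\alpha\xi}/\pi$ with $\alpha>0$, and integrate over $\xi>0$. This gives
\be\label{pos1}
\frac{1}{i\pi}\int dt\,dt'\,\frac{g(t)g(t')}{\psi(t)\psi(t')}\,
\frac{K(t,t')}{u(t)-u(t')-i\alpha}\ge0\,.
\ee
Define the weight
\be\label{F}
F(\bar t,\tau)=\frac{\tau\,g(t)g(t')}{\psi(t)\psi(t')[u(t)-u(t')]}
=g(\bar t)^2+F_2(\bar t)\tau^2+F_4(\bar t)\tau^4+O(\tau^6)\,.
\ee
It is smooth, has compact support, and is even in $\tau$. In
Appendix~\ref{app:dist} we take the limit $\alpha\to0$ in Eq.~(\ref{pos1}) and
find
\be\label{master}
\begin{split}
\int dt\,g(t)^2S(t,0)\ge{}&-\int dt\,(k_4F_4+k_2F_2)\\
&-2\int_0^\infty\frac{d\tau}{\tau}\int d\bar t
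\left[F(\bar t,\tau)k_0(\bar t,\tau)
-\Theta(l-\tau)g(\bar t)^2k_0(\bar t,0)\right]\,.
\end{split}
\ee
In our application only $S$ will depend on the state. The choice $\psi=1$ is the
one made in Refs.~\cite{FE,KO1}.

\subsection{Nonnegative functions}

If $f\ge0$ and $|f''|\le M$ on the real line, then
$f(t)+sf'(t)+Ms^2/2\ge0$ for all $s$. This gives Glaeser's inequality
\cite{Glaeser},
\be\label{Glaeser}
f'^2\le2Mf\,.
\ee
Thus $g'^2/g$ is bounded. Applying Eq.~(\ref{Glaeser}) to $V(t)$ times a cutoff
function shows that $V_{,t}^2/V$ is bounded on finite intervals. We define such
quotients to be zero where the denominator vanishes.

\section{Computation of the point-split energy density}
\label{sec:W}

\subsection{The Green's function to all orders}

Without the potential, the retarded Green's function is $G^{(0)}(x-x')$, where
$G^{(0)}(k)=\Theta(k^0)\delta(k^2)/(2\pi)$. Iterating the field equation gives
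\be\label{Dyson}
G_R=\sum_{n=0}^\infty(-1)^nG^{(0)}\big(VG^{(0)}\big)^n\,.
\ee
The $n$th term is an integral over paths from $x'$ to $x$ made of $n+1$
future-directed null segments $k_0,\dots,k_n$, with a factor of $V$ at each of
the $n$ corners. The measure on these paths is positive. It is the phase-space
measure for $n+1$ massless particles with total momentum $X=x-x'$, whose volume
is known \cite{KSE}. For $n\ge1$ and $X$ future-directed and timelike,
\be\label{volume}
\int\prod_{j=0}^n\left[d^4k_j\,G^{(0)}(k_j)\right]
\delta^{(4)}\Big(X-\sum_jk_j\Big)=\frac{c_n}{2\pi}(X^2)^{n-1}\,,\qquad
c_n=\frac{1}{4^n\,n!\,(n-1)!}\,.
\ee
The factorials make the terms with $n\ge1$ in Eq.~(\ref{Dyson}) converge
uniformly on compact sets, for any smooth $V$. The sum is a retarded fundamental
solution, and so by uniqueness it is $G_R$.

Now let $X=(\tau,\mathbf{0})$ with $\tau>0$, and write the corners as
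$\bar x+\tau\zeta_j$. By scaling, the normalized distribution of
$\zeta_1,\dots,\zeta_n$ does not depend on $\tau$. Each $\zeta_j$ lies in the
double cone with tips $(\pm\frac12,\mathbf{0})$, so its Euclidean length is at
most $1/2$. Denote the average over this distribution by $\langle\ \rangle_n$.
Then $G_R=-v/(2\pi)$, where
\be\label{v}
v(\bar x,\tau)=\sum_{n=1}^\infty(-1)^{n-1}c_n\tau^{2n-2}\,\Pi_n(\bar x,\tau)\,,
\qquad
\Pi_n=\Big\langle\prod_{j=1}^nV(\bar x+\tau\zeta_j)\Big\rangle_n\,.
\ee
This series and all its derivatives converge uniformly on compact sets, so it
defines a smooth function for all real $\tau$. Reversing the order of the
segments preserves the measure and sends $\zeta_j$ to $-\zeta_{n+1-j}$. Hence
each $\Pi_n$ is even in $\tau$, and so is $v$.

The function $\Pi_1$ is the mean of $V$ over the spatial sphere of radius
$|\tau|/2$ around $\bar x$, as found in Ref.~\cite{KO1}. The terms $n=1,2$ give
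\be\label{vexp}
v=\frac{V(\bar x)}{4}
+\left[\frac{V_{,ii}(\bar x)}{96}-\frac{V(\bar x)^2}{32}\right]\tau^2
+O(\tau^4)\,.
\ee

\subsection{The two-point function}

For $\bx=\bx'$, define $w$ by
\be\label{W}
W=\frac{1}{4\pi^2}\left[-\frac{1}{\tau_-^2}
+v\ln\left(-\frac{\tau_-^2}{l^2}\right)\right]+w\,,
\ee
where $\ln(-\tau_-^2)=2\ln|\tau|+i\pi\sgn\tau$. We claim that $w$ is smooth, real
and even in $\tau$, and that it can replace $w_N$ in Eq.~(\ref{rhoD}).

For $\tau\ne0$, Eq.~(\ref{CCR}) gives $\Im W=v\sgn\tau/(4\pi)$. Let
$v^{(N)}=\sum_{j\le N}v_j(-\tau^2)^j$. Then
$\Im w_N=(v-v^{(N)})\sgn\tau/(4\pi)$. This function is $C^N$, while $v-v^{(N)}$
is smooth, so $v-v^{(N)}=O(\tau^{N+1})$. Therefore
\be
w-w_N=\frac{v^{(N)}-v}{4\pi^2}\ln\left(-\frac{\tau_-^2}{l^2}\right)
\ee
is $C^N$, and its derivatives through order $N$ vanish at $\tau=0$. Since $N$ is
arbitrary, $w$ is smooth. Its imaginary part vanishes for $\tau\ne0$, and hence
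everywhere. It is even because $W(x',x)=\overline{W(x,x')}$.

\subsection{A kernel of positive type}

In a Hadamard state, $W$ and each $\partial_a\partial_{a'}W$ (no sum) can be
restricted to a timelike curve, and the restrictions are of positive type
(Theorem 2.2 and Sec.~3 of Ref.~\cite{Fewster00}). Multiplication by
$V(t)+V(t')$ need not preserve this property, so we cannot use $\Tsplit W$
directly. Instead, take $\delta>0$, set $m(t)=\sqrt{V(t)+\delta}$, and define
\be\label{K}
K=\frac12\left[\sum_{a=0}^3\partial_a\partial_{a'}+m(t)m(t')\right]W
=\cD W-\frac14[m(t)-m(t')]^2W+\frac{\delta}{2}W\,.
\ee
The first expression shows that $K$ is of positive type.

The term $\delta W/2$ has the form of Eq.~(\ref{Kform}). For a fixed state and
fixed $\psi$, its contribution to Eq.~(\ref{master}) is $\delta$ times a finite
number. We will let $\delta\to0$, so we omit it. For the other terms we use
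Eq.~(\ref{W}) and
\be
-\partial_\tau^2\left[v\ln(-\tau_-^2)\right]=-(\partial_\tau^2v)\ln(-\tau_-^2)
-\frac{4\partial_\tau v}{\tau}+\frac{2v}{\tau_-^2}\,,
\ee
where $\partial_\tau v/\tau$ is smooth because $v$ is even. We obtain
Eq.~(\ref{Kform}) with
\be\label{ks}
k_4=\frac{3}{2\pi^2}\,,\qquad k_2=\frac{V(\bar t)}{8\pi^2}\,,\qquad
k_0=\frac{U}{16\pi^2}\,,
\ee
where
\be\label{U}
U(\bar t,\tau)=\left(\nabla_{\bar x}^2-4\partial_\tau^2\right)v
-[m(t)-m(t')]^2v\,,
\ee
and with
\be
S=\cD w+\frac{1}{4\pi^2}\left[\frac{2v-V(\bar t)/2}{\tau^2}
-\frac{4\partial_\tau v}{\tau}\right]
+[m(t)-m(t')]^2\left[\frac{1}{16\pi^2\tau^2}-\frac w4\right]\,.
\ee
At $\tau=0$, Eqs.~(\ref{v1},\ref{rhoD},\ref{vexp}) give
\be\label{U0}
U_0(t)\equiv U(t,0)=\frac{V_{,ii}}{6}+\frac{V^2}{4}
\ee
and
\be\label{S0}
S(t,0)=\rho-C_1V_{,ii}-C_2V^2+\frac{1}{16\pi^2}
\left[m_{,t}^2-\frac{V_{,tt}}{12}-\frac{V_{,ii}}{6}+\frac{V^2}{2}\right]\,.
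\ee

On finite intervals $m_{,t}^2=V_{,t}^2/[4(V+\delta)]$ is bounded uniformly in
$\delta$, and hence so is $[m(t)-m(t')]^2/\tau^2$. Dominated convergence
therefore lets us take $\delta\to0$ in Eq.~(\ref{master}). From here on,
$m=\sqrt V$ and $m_{,t}^2=V_{,t}^2/(4V)$.

\section{The choice of time coordinate}
\label{sec:time}

\subsection{The local terms}

We first find $F_2$ and $F_4$ for general $\psi$. Let $q=\psi''/\psi$ and
$y(t,t')=\psi(t)\psi(t')[u(t)-u(t')]$. Then $\partial_t^2y=q(t)y$, with $y=0$ and
$\partial_ty=1$ at $t=t'$, so
\be
y(t,t')=\tau+\int_{t'}^tdt''\,(t-t'')q(t'')y(t'',t')\,.
\ee
Iterating twice and expanding around $\bar t$ gives
\be
\frac y\tau=1+\frac q6\tau^2+\left(\frac{q^2}{120}+\frac{q''}{240}\right)\tau^4
+O(\tau^6)\,.
\ee
We also have
\be
g(t)g(t')=g^2+\frac{gg''-g'^2}{4}\tau^2
+\frac{gg''''-4g'g'''+3g''^2}{192}\tau^4+O(\tau^6)\,.
\ee
The weight $F$ is the quotient of these two series, so
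\begin{subequations}
\begin{align}
F_2&=\frac{gg''-g'^2}{4}-\frac{qg^2}{6}\,,\label{F2}\\
F_4&=\frac{gg''''-4g'g'''+3g''^2}{192}-\frac{q(gg''-g'^2)}{24}
+\left(\frac{7q^2}{360}-\frac{q''}{240}\right)g^2\,.
\end{align}
\end{subequations}
Integration by parts gives
\be\label{B1q}
\int dt\,k_4F_4=\frac{1}{16\pi^2}\int dt
\left[g''^2-\frac25q\,(3gg''-2g'^2)+\frac{7}{15}q^2g^2\right]\,.
\ee
For $q=0$ this is the Fewster--Eveson bound.

The spectral density of $\tau_-^{-4}$ grows as the cube of the frequency. This
suggests a coordinate in which $g^2(du/dt)^3$ is constant, which means
$\psi=g^{1/3}$. Because $g$ has zeros, we take
\be\label{psi}
\psi=(g+\varepsilon)^{1/3}\,,\qquad
q=\frac{g''}{3(g+\varepsilon)}-\frac{2g'^2}{9(g+\varepsilon)^2}\,,
\ee
and let $\varepsilon\to0^+$. Define
\be
h=g''-\frac{2g'^2}{3g}
\ee
where $g>0$, and $h=0$ elsewhere. By Eq.~(\ref{Glaeser}), $h$ is bounded and $qg$
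is bounded uniformly in $\varepsilon$. At every point $3gg''-2g'^2=3gh$ and
$qg\to h/3$. Thus the integral in Eq.~(\ref{B1q}) tends to
\be
\|g''\|^2+\left(-\frac25+\frac{7}{135}\right)\|h\|^2\,.
\ee

Zeros of $g$ at which $g''\ne0$ are isolated, so almost everywhere
\be
g''^2-h^2=\frac49\left[\frac{3g'^2g''}{g}-\frac{g'^4}{g^2}\right]
=\frac49\lim_{\varepsilon\to0}\frac{d}{dt}\,\frac{g'^3}{g+\varepsilon}\,.
\ee
The convergence is bounded, and the derivative integrates to zero. Therefore
$\|h\|=\|g''\|$, and
\be\label{B1}
\int dt\,k_4F_4\to\frac{1}{16\pi^2}\,\frac{88}{135}\,\|g''\|^2\,.
\ee

In the same limit, Eq.~(\ref{F2}) becomes
\be
F_2\to\frac{gg''-g'^2}{4}-\frac{gh}{18}
=\frac{7}{72}(g^2)''-\frac{11}{27}g'^2\,,
\ee
and so\footnote{With $\psi=1$ this term would be
$(32\pi^2)^{-1}\int dt\,V(gg''-g'^2)$. It appears with the opposite sign in the
first arXiv version of Ref.~\cite{KO1}. Our sign agrees with the fact that a
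constant mass tightens the bound of Ref.~\cite{FE}.}
\be\label{B2}
\int dt\,k_2F_2\to\frac{1}{16\pi^2}\int dt
\left[\frac{7}{36}V_{,tt}g^2-\frac{22}{27}Vg'^2\right]\,.
\ee

\subsection{The logarithmic term}

Let $\mathop{\rm av}$ denote the mean over the interval between $t'$ and $t$.
Then
\be
F=\frac{(g/\psi)(t)\,(g/\psi)(t')}{\mathop{\rm av}\psi^{-2}}\,.
\ee
For the choice (\ref{psi}), both $g/\psi$ and $\psi$ are increasing functions of
the value of $g$. Replacing $g$ throughout by its least or greatest value on the
interval therefore gives
\be\label{minmax}
\min g^2\le F\le\max g^2\,.
\ee
In particular, $F-g(\bar t)^2=O(\tau)$ uniformly in $\varepsilon$. Also
$U-U_0=O(\tau)$, and $F=0$ unless $t$ and $t'$ are both in the support of $g$. So
dominated convergence applies to the last term of Eq.~(\ref{master}), where we
may replace $F$ by its limit,
\be\label{Flimit}
F(\bar t,\tau)=\frac{[g(t)g(t')]^{2/3}}{\mathop{\rm av}g^{-2/3}}\,.
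\ee
This is understood to be zero when the denominator is infinite.

We will need two properties of this weight. Since
$1/\mathop{\rm av}g^{-2/3}\le\mathop{\rm av}g^{2/3}$, H\"older's inequality for
three translates of $g^{2/3}$ gives
\be\label{Fprop1}
\int d\bar t\,F(\bar t,\tau)\le\|g\|^2\,.
\ee
By Eq.~(\ref{minmax}), $|F-g(\bar t)^2|$ is at most the integral of $|(g^2)'|$
between $t'$ and $t$. Hence
\be\label{Fprop2}
\int d\bar t\,\left|F(\bar t,\tau)-g(\bar t)^2\right|
\le|\tau|\int dt\,|(g^2)'|\le2|\tau|\,\|g\|\,\|g'\|\,.
\ee

\section{The Quantum Inequality}
\label{sec:QI}

We now insert Eqs.~(\ref{ks},\ref{S0},\ref{B1},\ref{B2}) in Eq.~(\ref{master}).
For any smooth real $V$ that is nonnegative on the worldline, any smooth $g\ge0$
of compact support, and any Hadamard state, we have shown that
\be\label{QI}
\int dt\,g(t)^2\rho(t)\ge-B\,,
\ee
with
\be\label{B}
B=\frac{1}{16\pi^2}\left[\frac{88}{135}I_1-\frac{22}{27}I_2+I_3+2I_4\right]\,,
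\ee
where
\begin{subequations}\label{I}
\begin{align}
I_1&=\int dt\,g''^2\,,\\
I_2&=\int dt\,Vg'^2\,,\\
I_3&=\int dt\,g^2\left[\frac{V_{,tt}}{9}+\frac{V_{,t}^2}{4V}
-\left(\frac16+16\pi^2C_1\right)V_{,ii}
+\left(\frac12-16\pi^2C_2\right)V^2\right]\,,\\
I_4&=\int_0^\infty\frac{d\tau}{\tau}\int d\bar t
\left[F(\bar t,\tau)U(\bar t,\tau)-\Theta(l-\tau)g(\bar t)^2U_0(\bar t)\right]\,.
\end{align}
\end{subequations}
Here $F$ is given by Eq.~(\ref{Flimit}), $U$ by Eqs.~(\ref{v},\ref{U}) with
$m=\sqrt V$, and $U_0$ by Eq.~(\ref{U0}). No terms have been neglected. For
$V=0$ only $I_1$ remains, and we obtain Eq.~(\ref{flat}).

\subsection{A bound from the maximum values}

Suppose now that we know only Eq.~(\ref{Vmax}). Since $I_2\ge0$, we can discard
it. Equation~(\ref{Glaeser}) gives $V_{,t}^2/(4V)\le\Vmax''/2$, and
$|V_{,ii}|\le3\Vmax''$, so
\be\label{I3bound}
|I_3|\le\left[\left(\frac{10}{9}+48\pi^2|C_1|\right)\Vmax''
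+\left(\frac12+16\pi^2|C_2|\right)\Vmax^2\right]\|g\|^2\,.
\ee

Because $F=0$ for $\tau>T$, we can write
\be
I_4=\ln\frac Tl\int dt\,g^2U_0+\int_0^T\frac{d\tau}{\tau}\int d\bar t
\left[(F-g^2)U_0+F(U-U_0)\right]\,.
\ee
Let
\be
\Lambda=2\Vmax''+\Vmax^2\,,
\ee
so that $|U_0|\le\Lambda/4$. Then Eqs.~(\ref{Fprop1},\ref{Fprop2}) give
\be\label{I4bound}
2|I_4|\le\frac\Lambda2\left|\ln\frac Tl\right|\|g\|^2+\Lambda T\|g\|\,\|g'\|
+2\|g\|^2\int_0^T\frac{d\tau}{\tau}\sup_{\bar t}|U-U_0|\,.
\ee

We split $U=U_1+V(\bar t)^2/4+R$, where
$U_1=\frac14(\nabla_{\bar x}^2-4\partial_\tau^2)\Pi_1$ comes from the first term
of Eq.~(\ref{v}). With $r=\tau/2$, the spherical mean obeys
$\nabla_{\bar x}^2\Pi_1=\partial_r^2\Pi_1+(2/r)\partial_r\Pi_1$. Using Gauss's
theorem, we find
\be\label{U1}
U_1=\frac{\partial_r\Pi_1}{2r}
=\frac16\,\frac{3}{4\pi r^3}\int_{|\bx|\le r}d^3\bx\,V_{,ii}(\bar t,\bx)\,,
\ee
which is one sixth of the mean of $V_{,ii}$ over a ball. The mean distance from
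the center of this ball is $3\tau/8$, so
\be
\left|U_1-\frac{V_{,ii}(\bar t)}{6}\right|
\le\min\left(\Vmax'',\frac{3}{16}\Vmax'''\tau\right)\,.
\ee
The integral $\int_0^z\min(1,s)\,ds/s$ equals $z$ for $z\le1$ and $1+\ln z$ for
$z\ge1$, and in both cases it is at most $\ln(1+ez)$. Since $3e/16<1$,
\be\label{U1bound}
\int_0^T\frac{d\tau}{\tau}\sup_{\bar t}\left|U_1-\frac{V_{,ii}}{6}\right|
\le\Vmax''\ln\left(1+\frac{T\Vmax'''}{\Vmax''}\right)\,.
\ee
In Appendix~\ref{app:R} we sum the remaining terms and find, for $|\tau|\le T$,
\be\label{Rbound}
|R|\le\frac{\tau^2}{16}e^{\Vmax\tau^2/4}
\left[11\Vmax\Vmax''+9(\Vmax')^2+\Vmax^3\right]\,.
\ee

Combining Eqs.~(\ref{I3bound},\ref{I4bound},\ref{U1bound},\ref{Rbound}) gives
\be\label{final}
\int dt\,g(t)^2\rho(t)\ge-\frac{1}{16\pi^2}\left\{\frac{88}{135}\|g''\|^2
+\Lambda T\|g\|\,\|g'\|+A(T)\|g\|^2\right\}\,,
\ee
where
\be\label{A}
\begin{split}
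A(T)={}&\Vmax''\left[\frac{10}{9}+48\pi^2|C_1|+\left|\ln\frac Tl\right|
+2\ln\left(1+\frac{T\Vmax'''}{\Vmax''}\right)\right]\\
&+\Vmax^2\left[\frac12+16\pi^2|C_2|+\frac12\left|\ln\frac Tl\right|\right]\\
&+\frac{T^2}{16}e^{\Vmax T^2/4}
\left[11\Vmax\Vmax''+9(\Vmax')^2+\Vmax^3\right]\,.
\end{split}
\ee

Equation~(\ref{final}) extends to any $g\ge0$ with a square-integrable second
derivative and support in a closed interval of length $T$. To see this, contract
$g$ slightly and convolve it with a narrow, smooth, nonnegative function. The
approximations converge with their first two derivatives in $L^2$, and $\rho$ is
continuous, so both sides converge.

\subsection{An example with a squared cosine}

Take $g=\chi$, where
\be
\chi(t)=\sqrt{\frac{8}{3T}}\cos^2\frac{\pi t}{T}
\ee
for $|t|\le T/2$, and $\chi=0$ otherwise. Then $\|\chi\|=1$,
$\|\chi'\|^2=4\pi^2/(3T^2)$ and $\|\chi''\|^2=16\pi^4/(3T^4)$. The averaged
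energy density is therefore at least $-b(T)$, where
\be\label{b}
b(T)=\frac{88\pi^2}{405\,T^4}
+\frac{1}{16\pi^2}\left[\frac{2\pi}{\sqrt3}\Lambda+A(T)\right]\,.
\ee
The first term is about $2.14/T^4$. The corresponding term from Eq.~(\ref{FE}) is
$\pi^2/(3T^4)$, or about $3.29/T^4$.

\subsection{Long sampling times}

The exponential in Eq.~(\ref{A}) makes Eq.~(\ref{final}) weak when
$\Vmax T^2\gg1$. We can avoid this by dividing the sampling function into short
pieces, a device also used in Ref.~\cite{FK}. Let $g\ge0$ have support of any
finite length, let $T$ now be a free parameter, and put $g_s(t)=g(t)\chi(t-s)$.
Then $\int ds\,g_s(t)^2=g(t)^2$, and integration by parts gives
\begin{subequations}
\begin{align}
\int ds\,\|g_s'\|^2&=\|g'\|^2+\|\chi'\|^2\|g\|^2\,,\\
\int ds\,\|g_s''\|^2&=\|g''\|^2+6\|\chi'\|^2\|g'\|^2+\|\chi''\|^2\|g\|^2\,.
\end{align}
\end{subequations}
By the Cauchy--Schwarz inequality,
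$\int ds\,\|g_s\|\,\|g_s'\|\le\|g\|\,\|g'\|+\|\chi'\|\,\|g\|^2$. We apply
Eq.~(\ref{final}) to each $g_s$ and integrate over $s$, obtaining
\be\label{long}
\int dt\,g^2\rho\ge-\frac{11}{270\pi^2}
\left[\|g''\|^2+\frac{8\pi^2}{T^2}\|g'\|^2\right]
-\frac{\Lambda T}{16\pi^2}\|g\|\,\|g'\|-b(T)\|g\|^2\,.
\ee
The coefficients do not depend on the duration of $g$, and they involve $V$ only
within a distance $T/2$ of the worldline. Any choice $T\le\Vmax^{-1/2}$ keeps the
exponential below $e^{1/4}$. If we stretch $g$ indefinitely with $\|g\|=1$, the
right-hand side tends to the finite value $-b(T)$.

\section{Optimality of the leading coefficient}
\label{sec:sharp}

We now set $V=0$ and show that the coefficient in Eq.~(\ref{flat}) cannot be
reduced. We use the two-mode squeezing that relates the Minkowski and Rindler
vacua \cite{Unruh}, with dilations in place of boosts. This imitates the
conformal vacuum of the Milne universe \cite{BD}. We insert cutoffs so that the
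states are Hadamard on all of Minkowski space.

Label plane waves by their frequency $\omega$ and direction $\bn$, so that
\be
\phi(x)=\frac{1}{4\pi^{3/2}}\int d\Omega\int_0^\infty d\omega\,\sqrt\omega
\left[a(\omega,\bn)e^{-i\omega s}+\text{h.c.}\right]\,,\qquad s=t-\bn\cdot\bx\,,
\ee
with $[a(\omega,\bn),a^\dagger(\omega',\bn')]=\delta(\omega-\omega')
\delta(\bn,\bn')$. Introduce independent annihilation operators $c(\omega,\bn)$
and $d(\nu,\bn)$, normalized in the same way, with $\nu$ ranging over the real
line. Choose $\beta>0$ and a real, even, bounded function $r(\nu)$ of compact
support. Set
\be\label{a}
\begin{split}
a(\omega,\bn)={}&e^{-\beta\omega}\int\frac{d\nu}{\sqrt{2\pi}}\,
\omega^{-1/2+i\nu}\left[\cosh r(\nu)\,d(\nu,\bn)
+\sinh r(\nu)\,d^\dagger(-\nu,\bn)\right]\\
&+\sqrt{1-e^{-2\beta\omega}}\;c(\omega,\bn)\,.
\end{split}
\ee
The bracket is a Bogoliubov transformation and the integral over $\nu$ is a
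unitary Mellin transform, so the $a$ have the required commutators. The joint
vacuum of $c$ and $d$ thus defines a state of the field $\phi$.

Its two-point function differs from that of the Minkowski vacuum by
\be\label{DW}
\frac{1}{16\pi^4}\Re\int d\Omega\int d\nu
\left[\sinh^2r\;\overline{\varphi_\nu(s)}\varphi_\nu(s')
+\sinh r\cosh r\;\varphi_\nu(s)\varphi_{-\nu}(s')\right]\,,
\ee
where $s'=t'-\bn\cdot\bx'$ and
\be
\varphi_\nu(s)=\int_0^\infty d\omega\,\omega^{i\nu}e^{-\omega(\beta+is)}
=\Gamma(1+i\nu)(\beta+is)^{-1-i\nu}\,.
\ee
For $\beta>0$ the expression (\ref{DW}) is smooth everywhere, so the state is
Hadamard.

On functions of $s$ and $s'$, the operator $\Tsplit$ acts as
$\partial_s\partial_{s'}$. On the worldline $s=t$. For $t>0$, as $\beta\to0$,
\be
\varphi_\nu'(t)\to i\,\Gamma(2+i\nu)\,e^{\pi\nu/2}\,t^{-2-i\nu}\,,
\ee
uniformly for $t$ and $\nu$ in compact sets. Combining the contributions of $\nu$
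and $-\nu$, we find
\be
\rho(t)\to\frac{1}{4\pi^3t^4}\int_0^\infty d\nu\,|\Gamma(2+i\nu)|^2
\left[(\cosh2r-1)\cosh\pi\nu-\sinh2r\right]\,.
\ee
The bracket is smallest when $\tanh r=e^{-\pi|\nu|}$, and then it equals
$-e^{-\pi\nu}$. We make this choice for $1/M\le|\nu|\le M$, put $r=0$ elsewhere,
and let $M\to\infty$ after $\beta\to0$. Since
$|\Gamma(2+i\nu)|^2=\pi\nu(1+\nu^2)/\sinh\pi\nu$, the limit is
\be\label{Milne}
-\frac{1}{2\pi^2t^4}\int_0^\infty d\nu\,\frac{\nu+\nu^3}{e^{2\pi\nu}-1}
=-\frac{1}{2\pi^2t^4}\left(\frac1{24}+\frac1{240}\right)
=-\frac{11}{480\pi^2t^4}\,.
\ee
The same number occurs in the energy density of the Rindler vacuum, which
saturates the long-time bound for a uniformly accelerated observer \cite{FP06}.
For every $g$ with compact support in $t>0$, we conclude that
\be\label{lower}
\inf\int dt\,g^2\rho\le-\frac{11}{480\pi^2}\int dt\,\frac{g^2}{t^4}\,,
\ee
where the infimum is over Hadamard states.

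It remains to choose $g$. We use the functions that nearly saturate Rellich's
inequality. Let $p\ge0$ be smooth, nonzero and of compact support. Put
$g(t)=t^{3/2}p(L^{-1}\ln t)$ for $t>0$ and $g=0$ otherwise. Then
\be
g''=t^{-1/2}\left[\frac34p+\frac2Lp'+\frac1{L^2}p''\right]\,,
\ee
so for large $L$,
\be
\int dt\,\frac{g^2}{t^4}=L\|p\|^2\,,\qquad
\|g''\|^2=\frac{9}{16}L\|p\|^2+O(L^{-1})\,.
\ee
Suppose that $\int dt\,g^2\rho\ge-\kappa\|g''\|^2$ for all Hadamard states and
all smooth $g\ge0$ of compact support. Letting $L\to\infty$ in
Eq.~(\ref{lower}), we find
\be
\kappa\ge\frac{16}{9}\cdot\frac{11}{480\pi^2}=\frac{11}{270\pi^2}\,.
\ee
This is exactly the coefficient in Eq.~(\ref{flat}), which is therefore optimal.

\section{Conclusion}
\label{sec:conclusion}

We have derived an absolute quantum inequality for a scalar field with a
background potential, with no approximation in the potential. It applies
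whenever $V\ge0$ on the worldline, and if this condition fails there are
sampling functions with no state-independent bound. Equations~(\ref{QI}--\ref{I})
give the bound for a known potential, and Eqs.~(\ref{final},\ref{long}) give it
in terms of maximum values.

Besides including all orders, Eq.~(\ref{final}) improves the result of
Ref.~\cite{KO1} in three ways. The leading term is reduced by the factor
$88/135$. There is no term linear in $\Vmax$ alone, so for a fixed potential and
a fixed shape of $g$ the relative correction at short times is $O(T^4|\ln T|)$
instead of $O(T^2)$. Finally, the bound grows only logarithmically with
$\Vmax'''$.

The optimality that we have proved concerns the coefficient of $\|g''\|^2$ in an
inequality valid for all nonnegative $g$. A particular sampling function may
admit a better bound, and we make no claim that the terms involving $V$ are
optimal. Our proof also uses $g\ge0$, while Eq.~(\ref{FE}) allows $g$ to change
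sign.

The factor $88/135$ depends only on positivity and on the singularity
$\tau_-^{-4}$. For the free electromagnetic field, the point-split energy density
on an inertial worldline is of positive type and equals $3/(\pi^2\tau_-^4)$ plus
a smooth symmetric function \cite{FP03,FLF}. Equations~(\ref{master},\ref{B1})
then replace the usual coefficient $1/(8\pi^2)$ by $11/(135\pi^2)$. We expect the
same reduction of the leading term in curved spacetime. An explicit bound to all
orders in the curvature would also require a substitute for Eq.~(\ref{v}),
because there the light cones themselves depend on the background.

\appendix

\section{Integrals of some distributions}
\label{app:dist}

Here we derive Eq.~(\ref{master}) from Eq.~(\ref{pos1}). Let $s=u(t)-u(t')$. Then
$s=\gamma\tau$, where $\gamma(\bar t,\tau)$ is smooth and positive, and
$(\bar t,s)$ are smooth coordinates. Write $s_-=s-i0$. We have
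$\ln\tau_-=\ln s_--\ln\gamma$, and repeated differentiation gives
$\tau_-^{-n}=\gamma^ns_-^{-n}$. So each term of $K$ is a sum of smooth functions
times boundary values $k(s_-)$, where $k(z)$ is one of $z^{-4}$, $z^{-2}$,
$\ln(-z^2)$ and $1$.

The function $k(z)/(z-i\alpha)$ is analytic in the lower half plane. On bounded
sets it is at most a constant times $|\Im z|^{-5}$, uniformly in $\alpha$. Its
sixth primitive, taken from a fixed base point, is therefore continuous up to the
real axis and converges there locally uniformly as $\alpha\to0$. After six
integrations by parts, we see that $k(s_-)/(s-i\alpha)$ tends as a distribution
to the boundary value of $k(z)/z$. Returning to the variable $\tau$,
Eq.~(\ref{pos1}) becomes
\be\label{pos2}
\frac{1}{i\pi}\int d\bar t\,d\tau\,F\left[\frac{k_4}{\tau_-^5}
+\frac{k_2}{\tau_-^3}+k_0\frac{\ln(-\tau_-^2/l^2)}{\tau_-}
+\frac{S}{\tau_-}\right]\ge0\,.
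\ee

Let $f(\tau)$ be an even test function. The even part of $\tau_-^{-2n-1}$ is
$i\pi\delta^{(2n)}(\tau)/(2n)!$, so
\be\label{poles}
\frac{1}{i\pi}\int d\tau\,\frac{f(\tau)}{\tau_-^{2n+1}}
=\frac{f^{(2n)}(0)}{(2n)!}\,.
\ee
For the logarithm, we write
\be
\frac{\ln(-\tau_-^2/l^2)}{\tau_-}
=\frac14\frac{d}{d\tau}\left[2\ln\frac{|\tau|}{l}+i\pi\sgn\tau\right]^2
\ee
and integrate by parts. Since $f'$ is odd, only the cross term in the square
survives, and
\be\label{logs}
\begin{split}
\frac{1}{i\pi}\int d\tau\,f(\tau)\frac{\ln(-\tau_-^2/l^2)}{\tau_-}
&=-2\int_0^\infty d\tau\,f'(\tau)\ln\frac\tau l\\
&=2\int_0^\infty\frac{d\tau}{\tau}\left[f(\tau)-\Theta(l-\tau)f(0)\right]\,.
\end{split}
\ee
Using Eqs.~(\ref{poles},\ref{logs}) in Eq.~(\ref{pos2}) gives
Eq.~(\ref{master}).

\section{Terms of higher order in the potential}
\label{app:R}

Here we prove Eq.~(\ref{Rbound}). Let $|\tau|\le T$, so that every corner
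$\bar x+\tau\zeta_j$ lies in the tube where Eq.~(\ref{Vmax}) holds. For $n\ge2$,
define
\be
M_n=n\Vmax^{n-2}\left[\Vmax\Vmax''+(n-1)(\Vmax')^2\right]\,.
\ee
Each $\zeta_j$ has length at most $1/2$, so the product rule gives
$|\nabla_{\bar x}^2\Pi_n|\le3M_n$ and $|\partial_\tau^2\Pi_n|\le M_n/4$. Because
$\Pi_n$ is even in $\tau$, it follows that
$|\partial_\tau\Pi_n|\le|\tau|M_n/4$ and
$|\Pi_n-V(\bar t)^n|\le\tau^2M_n/8$. Therefore
\be\label{nth}
\left(\nabla_{\bar x}^2-4\partial_\tau^2\right)\left(\tau^{2n-2}\Pi_n\right)
=-8(n-1)(2n-3)\tau^{2n-4}V(\bar t)^n+E_n\,,
\ee
where
\be
|E_n|\le\left[3+1+4(n-1)+(n-1)(2n-3)\right]\tau^{2n-2}M_n
=(2n^2-n+3)\,\tau^{2n-2}M_n\,.
\ee

For $n=2$, the first term on the right of Eq.~(\ref{nth}) contributes $V^2/4$ to
$U$, which is not part of $R$. Let $z=\Vmax\tau^2/4$. For $n\ge3$ the same terms
contribute at most
\be
\frac{\tau^2\Vmax^3}{8}\sum_{k=0}^\infty\frac{(2k+3)z^k}{(k+3)!\,(k+1)!}
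\le\frac{\tau^2\Vmax^3}{16}e^z\,,
\ee
where $k=n-3$. For the terms $E_n$ we put $k=n-2$ and use
$2k^2+7k+9\le9(k+1)!$ to get
\be
\begin{split}
\sum_{n=2}^\infty c_n|E_n|&\le\frac{\tau^2}{16}\sum_{k=0}^\infty
\frac{(2k^2+7k+9)z^k}{[(k+1)!]^2}\left[\Vmax\Vmax''+(k+1)(\Vmax')^2\right]\\
&\le\frac{9\tau^2}{16}e^z\left[\Vmax\Vmax''+(\Vmax')^2\right]\,.
\end{split}
\ee
Finally, Eq.~(\ref{Glaeser}) gives $[m(t)-m(t')]^2\le\Vmax''\tau^2/2$, and
Eq.~(\ref{v}) gives $|v|\le\Vmax e^z/4$. So the last term of Eq.~(\ref{U}) is at
most $\tau^2\Vmax\Vmax''e^z/8$ in magnitude. The sum of these three estimates is
Eq.~(\ref{Rbound}).

\end{document}
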